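# The capacity of a weakly diffusing oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gaussian quantum channel shifts the position and momentum of an oscillator by independent Gaussian variables of variance $\sigma^2$. Its quantum capacity is shown to be exactly $\log_2(1/e\sigma^2)$ for all $\sigma^2\le 0.1777$. The largest range established previously ends near $\sigma^2=0.1430$. The converse rests on an overlap inequality that is proved by comparing two Gaussian integrals. Among lattice stabilizer codes, the same rate is optimal for all $\sigma^2\le 1/4$. For $1/\sqrt8<\sigma^2\le 1/e$, however, lattice codes strictly exceed this rate, so the formula fails on an explicit interval where it is still positive.

## I. Introduction

The capacity of a classical channel with Gaussian noise can be found by counting. Each codeword is surrounded by a ball of likely errors, and reliable decoding is possible when the balls hardly overlap. The same count can be made for a quantum code, but it no longer gives an upper bound. Two different errors may act identically on the code space, and then there is no need to tell them apart.

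Gottesman, Kitaev, and Preskill [1] constructed lattice codes that protect a finite-dimensional system against shifts in phase space. They used these codes to prove that the Gaussian quantum channel has nonzero capacity when the standard deviation of the shifts obeys $\sigma<.555$. They also drew attention to the rate

$$
R(\sigma)=\log_2\frac{1}{e\sigma^2}, \tag{1}
$$

computed by Holevo and Werner [2], which is the rate that counting suggests. Lattice codes are now known to attain it [3,4]. The question is when one can do better.

In this paper we prove that no code of any kind can do better when

$$
\sigma^2\le v_0=0.1777\ldots, \tag{2}
$$

where $v_0$ is the smallest positive root of $1-4v-12v^2+16v^3$. Thus eq. (1) is the quantum capacity throughout this range. We also prove that no lattice code can do better when $\sigma^2\le 1/4$, and that suitable lattice codes do better whenever $1/\sqrt8<\sigma^2\le 1/e$.

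The first exact results of this type are recent. Low-noise channels of finite dimension were treated in [5,6]. For the Gaussian channel, Mele *et al.* [7] and Pirandola [8] showed that eq. (1) is the capacity for $\sigma^2\le(\sqrt7-1)/12\approx 0.1371$. Using inequalities of Zhuang [9], Pirandola enlarged the range further (Appendix K of [8]). At high energy his criterion becomes $4\sigma^2(1+2\varphi^2\sigma^2)\le1$, with $\varphi$ the golden ratio, which holds up to $\sigma^2\approx0.1430$. These papers also treat loss and amplification, and [8,9] treat energy constraints. We consider neither.

We begin in §II by reducing the converse to a bound on coherent information. In §III we introduce coherent states for the signal and the noise together, and in §IV we use them to prove the overlap inequality. The capacity is obtained in §V. Lattice codes are analyzed in §VI, and §VII shows how their degeneracy raises the rate when the noise is strong. Some open questions are collected in §VIII.

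## II. The Gaussian quantum channel

We set $\hbar=1$, write $v=\sigma^2$, and use natural logarithms from here on. Let $a=(q+ip)/\sqrt2$ and $D(\alpha)=\exp(\alpha a^\dagger-\bar\alpha a)$. The channel is

$$
\mathcal N_v(\rho)=\int d\alpha\;\tau(\alpha)\,D(\alpha)\rho D(\alpha)^\dagger,\qquad \tau(\alpha)=\frac1v\,e^{-|\alpha|^2/v}, \tag{3}
$$

where $d\alpha$ is the area element divided by $\pi$. For $N$ oscillators, the same symbols denote the product channel and the product density on $\mathbb C^N$. The capacity $C_Q$ is the supremum of the rates $N^{-1}\ln K$ at which a $K$-dimensional system can be sent with entanglement fidelity approaching one. There is no constraint on the energy and no classical assistance.

Let $\Psi$ be a pure state of the $N$ input oscillators and a finite-dimensional reference system $R$, and let $B$ denote the output. We will show that if $v\le v_0$ and $\Psi$ has bounded photon number, then

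$$
S(B)-S(RB)\le N\ln(1/ev). \tag{4}
$$

Both entropies are finite, because the output has finite mean energy.

The converse follows from eq. (4) by a standard argument. Encode half of a maximally entangled state of two $K$-dimensional systems, and suppose the decoder restores it with fidelity greater than $1-\varepsilon$. Fidelity is linear in the encoded state, so some pure component of that state does as well. So does its truncation at a large enough photon number.

Decoding cannot increase $S(B)-S(RB)$ [10]. By convexity, neither can twirling the decoded state to the isotropic state of the same fidelity. For that state the quantity is at least $(1-2\varepsilon)\ln K-\ln2$. Therefore

$$
(1-2\varepsilon)\ln K\le N\ln(1/ev)+\ln 2, \tag{5}
$$

and $C_Q\le\ln(1/ev)$.

Our strategy for proving eq. (4) is borrowed in part from [6–9]. There the entropy bound is deduced from a quadratic inequality, in which the environment's state is weighted by inverse fourth roots of a reference state. The inequality has to hold for joint states of receiver and environment that the channel could never produce. In [8] such a state is projected orthogonally onto the space of possible outputs.

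The main new step is to replace this projection by a different contraction, which also fixes the possible outputs. With the right choice, the inequality reduces to a comparison of two $4\times4$ matrices.

## III. Coherent states for signal and noise

Consider one oscillator. We take the environment to be $E=L^2(\mathbb C,d\alpha)$, so that a vector in $B\otimes E$ is a function of $\alpha$ with values in $B$. The channel is realized by the isometry

$$
(V\psi)(\alpha)=\sqrt{\tau(\alpha)}\,D(\alpha)\psi. \tag{6}
$$

We say that a centered, circularly symmetric complex Gaussian variable $\delta$ has variance $s$ if $\mathbb E|\delta|^2=s$. For any complex numbers $b,c$ it obeys

$$
\mathbb E\,e^{\delta b+\bar\delta c}=e^{sbc},\qquad
\mathbb E\,e^{-|\delta|^2+\delta b+\bar\delta c}=\frac{1}{1+s}\exp\frac{s\,bc}{1+s}. \tag{7}
$$

Let $|z)=e^{za^\dagger}|0\rangle$ be the unnormalized coherent state, so that $(z'|z)=e^{\bar z'z}$. For the environment, define

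$$
f_{x,y}(\alpha)=\sqrt{\tau(\alpha)}\,\exp\left(\frac{\bar\alpha x+\alpha y}{\sqrt v}-xy\right). \tag{8}
$$

By eq. (7), $\langle f_{x',y'}|f_{x,y}\rangle=e^{\bar x'x+\bar y'y}$. The Taylor coefficients of $f_{x,y}$ span all polynomials times $\sqrt\tau$, so these functions span a dense subspace of $E$. Hence the vectors

$$
|z,x,y\rangle(\alpha)=f_{x,y}(\alpha)\,D(\alpha)|z) \tag{9}
$$

have inner products $e^{\bar z'z+\bar x'x+\bar y'y}$ and span a dense subspace of $B\otimes E$. They identify $B\otimes E$ with the Fock space of three modes. Since $V|z)=|z,0,0\rangle$, the possible outputs of the channel are the states in which the last two modes are empty.

Recall that a matrix $C$ of norm at most one defines a contraction $\Gamma(C)$ on Fock space. It acts as $C^{\otimes n}$ on states with $n$ quanta, and takes the coherent state with amplitudes $u$ to the one with amplitudes $Cu$. For $v<1/2$ we may therefore define a contraction $W$ by

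$$
W|z,x,y\rangle=|z,-2vx,\,2vy\rangle. \tag{10}
$$

It satisfies $WV=V$. The orthogonal projection would send $x$ and $y$ to zero. The reason for the coefficients $\mp2v$ will emerge in the next section. For $N$ oscillators we use the tensor powers of $V$ and $W$.

## IV. An overlap inequality

Let $\Psi$ be any vector of $N$ input oscillators and $R$, and put $\rho=\mathrm{tr}_R|\Psi\rangle\langle\Psi|$. Let $\Phi$ be any vector in $B\otimes E\otimes R$, and let $g$ be a Hilbert–Schmidt operator on $E$. We claim that for $v\le v_0$,

$$
\big|\langle V\Psi|\,g\,W|\Phi\rangle\big|^2\le
\big\|\tau^{1/4}g\,\tau^{1/4}\big\|_2^2\;\langle\Phi|\,\mathcal N_t(\rho)\otimes I_{ER}|\Phi\rangle,
\qquad t=\frac1{4v}-v. \tag{11}
$$

Here $\tau$ acts on $E$ by multiplication, and $\|\cdot\|_2$ is the Hilbert–Schmidt norm. The last factor depends on $\Phi$ only through its marginal on $B$.

Both sides are continuous in $\Psi$ and $\Phi$. It is therefore enough to consider finite sums

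$$
\Phi=\sum_j|z_j,x_j,y_j\rangle\otimes r_j,\qquad \Psi=\sum_k|w_k)\otimes s_k, \tag{12}
$$

with $r_j,s_k\in R$. Define $X(\alpha,\beta)=\langle(V\Psi)(\beta)|(W\Phi)(\alpha)\rangle$, the inner product being taken in $B\otimes R$. The amplitude in eq. (11) is the integral of $X(\alpha,\beta)$ against the kernel $g(\beta,\alpha)$. By the Cauchy–Schwarz inequality, it suffices to prove

$$
\int d\alpha\,d\beta\,\frac{|X(\alpha,\beta)|^2}{\sqrt{\tau(\alpha)\tau(\beta)}}
\le\langle\Phi|\,\mathcal N_t(\rho)\otimes I_{ER}|\Phi\rangle. \tag{13}
$$

### A. Two kernels

For a pair $i=(j,k)$, put $u_i=(z_j,w_k,x_j,y_j)$ and $\chi_i=r_j\otimes s_k$. Let $F$ be the swap on $R\otimes R$. Inserting eq. (12), we find that the two sides of eq. (13) are

$$
\sum_{i',i}J(u_{i'},u_i)\,\langle\chi_{i'}|F|\chi_i\rangle
\qquad\text{and}\qquad
\sum_{i',i}G(u_{i'},u_i)\,\langle\chi_{i'}|\chi_i\rangle. \tag{14}
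$$

In the first sum, $X$ carries the labels $j,k'$ and $\bar X$ carries $j',k$. This regrouping is a partial transposition, and it produces the swap.

The kernels $J$ and $G$ are products over the oscillators, so we compute them for $N=1$. Abbreviate

$$
\Delta=z-w,\qquad \zeta=\Delta+\sqrt v\,x,\qquad \kappa=\frac{4v}{1+4v}, \tag{15}
$$

and define $\Delta',\zeta'$ in the same way from $u'$. The phases that arise from composing displacements cancel, and both kernels involve the function

$$
k(\delta)=(z'|D(-\delta)|w)\,(w'|D(\delta)|z)
=\exp\left(\bar w'z+\bar z'w-|\delta|^2-\delta\bar\Delta'-\bar\delta\Delta\right). \tag{16}
$$

Explicitly,

$$
J(u',u)=\int d\alpha\,d\beta\,\sqrt{\frac{\tau(\beta)}{\tau(\alpha)}}\;
\overline{f_{-2vx',2vy'}(\alpha)}\,f_{-2vx,2vy}(\alpha)\,k(\alpha-\beta), \tag{17}
$$

$$
G(u',u)=\int d\alpha\;\overline{f_{x',y'}(\alpha)}\,f_{x,y}(\alpha)\;\mathbb E_\gamma\,k(\alpha-\gamma), \tag{18}
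$$

where $\gamma$ is a complex Gaussian of variance $t$.

The weight in eq. (17) is $\sqrt{\tau(\alpha)\tau(\beta)}$. This is $4v$ times the density of two independent Gaussians of variance $2v$. Write $\alpha=m+\delta/2$ with $\delta=\alpha-\beta$. Then $m$ and $\delta$ are independent, with variances $v$ and $4v$, and

$$
J=4v\;\mathbb E\;k(\delta)\exp\Big(-2\sqrt v\,\big[\bar\alpha(x-\bar y')+\alpha(\bar x'-y)\big]+4v^2(xy+\bar x'\bar y')\Big). \tag{19}
$$

Averaging over $m$ adds $4v^2(x-\bar y')(\bar x'-y)$ to the exponent. Averaging over $\delta$ with eq. (7) then gives

$$
J=\kappa\exp\Big(\bar w'z+\bar z'w+4v^2(\bar x'x+\bar y'y)+\kappa\,(\bar\zeta'-\sqrt v\,y)(\zeta-\sqrt v\,\bar y')\Big). \tag{20}
$$

In eq. (18), $\alpha$ has variance $v$ and $\delta=\alpha-\gamma$ has variance $1/4v$. We may write $\alpha=4v^2\delta+m$, where $m$ is independent of $\delta$ and has variance $v(1-4v^2)$. With $P=x+\bar y'$ and $\tilde P=\bar x'+y$, the two averages give

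$$
\ln\frac G\kappa=\bar w'z+\bar z'w+\bar x'x+\bar y'y-4v^2P\tilde P
+(1-\kappa)(\bar\Delta'-4v^{3/2}\tilde P)(\Delta-4v^{3/2}P). \tag{21}
$$

Since $4v(1-\kappa)=\kappa$, the last two terms add up to $\bar\Delta'\Delta-\kappa(\bar\Delta'+\sqrt v\tilde P)(\Delta+\sqrt vP)$. Thus

$$
G=\kappa\exp\Big(\bar z'z+\bar w'w+\bar x'x+\bar y'y-\kappa\,(\bar\zeta'+\sqrt v\,y)(\zeta+\sqrt v\,\bar y')\Big). \tag{22}
$$

### B. Comparing the kernels

The kernels (20) and (22) have the same prefactor. They also agree in the terms that involve only primed or only unprimed variables, which is what the coefficients in eq. (10) were chosen to achieve. With $L(u)=\exp(-\kappa\sqrt v\,\zeta y)$, we have

$$
J=\kappa\,\overline{L(u')}L(u)\,e^{u'^\dagger M_Ju},\qquad
G=\kappa\,\overline{L(u')}L(u)\,e^{u'^\dagger M_Gu}, \tag{23}
$$

where $M_J$ and $M_G$ are Hermitian $4\times4$ matrices. Their sum and difference are given by

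$$
u^\dagger(M_G+M_J)u=|z+w|^2+(1+4v^2)\big(|x|^2+|y|^2\big), \tag{24}
$$

$$
u^\dagger(M_G-M_J)u=|\Delta|^2+(1-4v^2)\big(|x|^2+|y|^2\big)-2\kappa\big(|\Delta+\sqrt v\,x|^2+v|y|^2\big). \tag{25}
$$

The first form is nonnegative. For the second, the Cauchy–Schwarz inequality gives

$$
|\Delta+\sqrt v\,x|^2\le\Big(1+\frac{v}{1-4v^2}\Big)\Big(|\Delta|^2+(1-4v^2)|x|^2\Big). \tag{26}
$$

So eq. (25) is nonnegative, including its term in $|y|^2$, provided that

$$
2\kappa\Big(1+\frac v{1-4v^2}\Big)\le1,\qquad\text{that is,}\qquad 1-4v-12v^2+16v^3\ge0. \tag{27}
$$

The cubic decreases on $[0,1/2]$, and this is the condition $v\le v_0$.

For $N$ oscillators, the matrices become direct sums, $L$ becomes a product, and the prefactor becomes $\kappa^N$. We have shown that $-M_G\le M_J\le M_G$. Consequently $M_G\ge0$, and $M_J=M_G^{1/2}CM_G^{1/2}$ for some Hermitian $C$ of norm at most one. In the Fock space of $4N$ modes, tensored with $R\otimes R$, form the vector

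$$
\Omega=\sum_iL(u_i)\,\big|M_G^{1/2}u_i\big)\otimes\chi_i. \tag{28}
$$

By eq. (23), the two sums in eq. (14) are

$$
\kappa^N\langle\Omega|\,\Gamma(C)\otimes F\,|\Omega\rangle
\qquad\text{and}\qquad
\kappa^N\langle\Omega|\Omega\rangle. \tag{29}
$$

Because $\Gamma(C)\otimes F$ is a contraction, the first is no larger than the second. This proves eq. (13), and with it eq. (11).

Partial transposition also underlies the upper bound of Holevo and Werner [2], and two-sided bounds on a partial transpose appear in the theory of entanglement cost [11]. Here the freedom to choose $W$ allows such a bound to hold with no excess factor per oscillator.

## V. The capacity

We can now prove eq. (4). Fix a normalized $\Psi$ of bounded photon number on $N$ oscillators, and let $\rho_B$ and $\rho_E$ be the marginals of $V\Psi$. Their entropies $S_B=S(B)$ and $S_E=S(RB)$ are finite.

Take $n$ copies, write $\Upsilon=(V\Psi)^{\otimes n}$, and fix $\eta>0$. We introduce three projectors:

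- $\Pi_B$ projects onto the eigenvalues of $\rho_B^{\otimes n}$ that are at most $e^{-n(S_B-\eta)}$.
- $\Pi_E$ projects onto the eigenvalues of $\rho_E^{\otimes n}$ that are at least $e^{-n(S_E+\eta)}$. Its rank is at most $e^{n(S_E+\eta)}$.
- $T$ projects onto functions supported where $\tau(\alpha)\le(ev)^{-nN}e^{n\eta}$.

Whatever the input, $\alpha$ is distributed with density $\tau$, and $-\ln\tau$ has mean $\ln(ev)$ per oscillator. By the law of large numbers, each of the three projectors changes $\Upsilon$ by a vector whose norm tends to zero as $n\to\infty$.

Apply eq. (11) to $\Psi^{\otimes n}$, with

$$
\Phi=\Pi_B\Upsilon,\qquad g=T\,\Pi_E\,T. \tag{30}
$$

Since $W$ is a contraction that fixes $\Upsilon$, we have $\|W\Phi-\Upsilon\|\le\|\Phi-\Upsilon\|\to0$. Also $\|g\Upsilon-\Upsilon\|\to0$. Hence the left side of eq. (11) tends to one.

On the right side,

$$
\|\tau^{1/4}g\,\tau^{1/4}\|_2^2\le(ev)^{-nN}e^{n\eta}\,e^{n(S_E+\eta)}. \tag{31}
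$$

The marginal of $\Phi$ on $B$ is $\Pi_B\rho_B^{\otimes n}$, and $\mathcal N_t(\rho^{\otimes n})$ is a density operator. The remaining factor is therefore at most $e^{-n(S_B-\eta)}$. Altogether,

$$
1-o(1)\le\exp\Big(n\big[N\ln(1/ev)+S_E-S_B+3\eta\big]\Big). \tag{32}
$$

The quantity in square brackets cannot be negative. Letting $\eta\to0$ gives eq. (4).

The rate $\ln(1/ev)$ is attainable [3,4], as we will also see in §VII. Returning to qubits, we conclude that

$$
C_Q=\log_2\frac1{e\sigma^2}\qquad\text{for }0<\sigma^2\le v_0=0.1777\ldots \tag{33}
$$

The proof does not require the oscillators to have equal variances. As noted in [1], a symplectic transformation converts correlated Gaussian shifts with positive definite covariance into independent ones, with variances $\sigma_j^2$. If every $\sigma_j^2\le v_0$, the capacity of the correlated channel is thus $\sum_j\log_2(1/e\sigma_j^2)$.

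## VI. Lattice codes

For the codes of [1] the converse can be carried further. We now describe a shift by a real vector $\xi\in\mathbb R^{2N}$, with density $p(\xi)=(2\pi v)^{-N}e^{-|\xi|^2/2v}$. Two shifts commute when their symplectic product $\omega$ lies in $2\pi\mathbb Z$.

The stabilizer of a $K$-dimensional code is a lattice $\mathcal L$ of commuting shifts. The shifts that commute with it form a lattice $\mathcal L^\perp\supset\mathcal L$, in which $\mathcal L$ has index $K^2$. The unit cell of $\mathcal L^\perp$ has volume $(2\pi)^N/K$. Recovery consists of measuring the syndrome $\xi\bmod\mathcal L^\perp$ and inferring $\xi\bmod\mathcal L$. Define

$$
I=\ln K-H(\xi\bmod\mathcal L\mid\xi\bmod\mathcal L^\perp). \tag{34}
$$

If recovery fails with probability $\varepsilon$, Fano's inequality gives $I\ge(1-2\varepsilon)\ln K-\ln2$. So eq. (5) will follow once we show that $I\le N\ln(1/ev)$.

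For any lattice $\Lambda$,

$$
H(\xi\mid\xi\bmod\Lambda)=\mathbb E\ln\sum_{\lambda\in\Lambda}\frac{p(\xi+\lambda)}{p(\xi)}. \tag{35}
$$

By Poisson summation,

$$
\sum_{\lambda\in\mathcal L^\perp}p(\xi+\lambda)=\frac{K}{(2\pi)^N}\,h_v(\xi),\qquad
h_v(\xi)=\sum_{\ell\in\mathcal L}e^{-v|\ell|^2/2}e^{i\omega(\ell,\xi)}. \tag{36}
$$

Thus $h_v$ is the density of the syndrome relative to the uniform distribution on the torus $\mathbb R^{2N}/\mathcal L^\perp$. By the chain rule, the entropy in eq. (34) is the value of eq. (35) for $\mathcal L^\perp$ minus its value for $\mathcal L$. We obtain

$$
I=N\ln(1/ev)+H_{\mathcal L}-D_{\mathcal L},\qquad
H_{\mathcal L}=H(\xi\mid\xi\bmod\mathcal L),\quad D_{\mathcal L}=\mathbb E\ln h_v(\xi). \tag{37}
$$

The code gains $H_{\mathcal L}$ because it is degenerate, and it loses $D_{\mathcal L}$ because its syndrome is not uniform. The corresponding competition for Pauli channels is studied in [12,13]. We will compare both terms with the theta series $\Theta(s)=\sum_{\ell\in\mathcal L}e^{-s|\ell|^2}$.

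First consider the gain. The entropy of a distribution $\{q_i\}$ is at most its Rényi entropy of order $1/2$, namely $\ln\sum_{i,j}\sqrt{q_iq_j}$. Apply this bound within each coset of $\mathcal L$, and average over cosets using the concavity of the logarithm. The result is

$$
H_{\mathcal L}\le\ln\sum_{\ell\in\mathcal L}\int d\xi\,\sqrt{p(\xi)p(\xi+\ell)}=\ln\Theta(1/8v). \tag{38}
$$

For the loss we use the subharmonicity of the logarithm of a holomorphic function, a device familiar from holomorphic hypercontractivity [14]. The series $h_{4v}$ is entire on $\mathbb C^{2N}$. Let $\xi'$ be an independent copy of $\xi$, and define a function on the torus by

$$
U(\xi)=\mathbb E_{\xi'}\,|h_{4v}(\xi+i\xi')|^2. \tag{39}
$$

By Parseval's identity, its uniform average is

$$
\sum_{\ell\in\mathcal L}e^{-4v|\ell|^2}\,\mathbb E\,e^{-2\omega(\ell,\xi')}=\Theta(2v). \tag{40}
$$

In particular $\mathbb E\,U(\xi)$ is finite, since $h_v$ is bounded. The relative entropy of the density $h_v$ with respect to the density $U/\Theta(2v)$ is nonnegative, so

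$$
D_{\mathcal L}\ge\mathbb E\ln U(\xi)-\ln\Theta(2v)\ge2\,\mathbb E\ln|h_{4v}(\xi+i\xi')|-\ln\Theta(2v). \tag{41}
$$

The distribution of $\xi+i\xi'$ is invariant under multiplication by a phase. By Jensen's formula, the average of $\ln|h_{4v}|$ over that phase is at least $\ln h_{4v}(0)=\ln\Theta(2v)$. Therefore

$$
D_{\mathcal L}\ge\ln\Theta(2v). \tag{42}
$$

Now $\Theta$ is decreasing, and $1/8v\ge2v$ when $v\le1/4$. In that case $H_{\mathcal L}\le D_{\mathcal L}$ for every lattice. Hence for all $\sigma\le1/2$, the optimal rate of lattice codes is exactly $\log_2(1/e\sigma^2)$.

## VII. The advantage of degeneracy

Degeneracy can raise the rate of a very noisy qubit channel [15]. For the Gaussian channel, the capacity is known to remain positive for $1/e\le v<1/2$, where eq. (1) is not [7] (see also [16]). With lattice codes, on the other hand, earlier studies reached the rate (1) or the threshold $v=1/e$, but did not establish that either can be passed [4,17]. Eq. (37) shows that both can.

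Encode a system of prime dimension $d$ in one oscillator, using the square lattice $\mathcal L=b\,\mathbb Z^2$ with $b=\sqrt{2\pi d}$. If the shift in position exceeds $b/2$ in magnitude, some other point of its coset is more likely. The sum in eq. (35) is then at least 2, and it is always at least 1. Thus

$$
H_{\mathcal L}\ge\ln2\cdot\mathrm{Prob}\big(|\xi_q|>b/2\big)\ge\frac{2\ln2}{b\sqrt{2\pi v}}\exp\Big(-\frac{(b/2+1/b)^2}{2v}\Big). \tag{43}
$$

In the last step we kept only an interval of length $1/b$ in each tail. Concavity of the logarithm and Parseval's identity give

$$
D_{\mathcal L}\le\ln\mathbb E\,h_v(\xi)=\ln\Theta(v)\le\frac{4}{e^{vb^2}-1}. \tag{44}
$$

Since $H_{\mathcal L}\ge0$ and $D_{\mathcal L}\to0$, we have $\liminf_{d\to\infty}I\ge\ln(1/ev)$ for every $v$. Moreover, the bound (43) decays like $b^{-1}e^{-b^2/8v}$, while the bound (44) decays like $e^{-vb^2}$. When $1/8v<v$, the gain eventually wins:

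$$
I>\ln(1/ev)\qquad\text{for }v>1/\sqrt8\text{ and all sufficiently large }d. \tag{45}
$$

To see that a positive $I$ is an attainable rate, we use random stabilizer coding [18], with the analog syndromes as side information [4,19]. Let $H=\ln d-I$ be the conditional entropy in eq. (34), and encode a qudit in each of $n$ oscillators. Given the analog syndromes, list the Pauli errors on the qudits whose conditional probability is at least $e^{-n(H+\eta)}$. The list has at most $e^{n(H+\eta)}$ entries, and it contains the actual error with probability tending to one.

Now choose a uniformly random qudit stabilizer with $r=\lceil n(H+2\eta)/\ln d\rceil$ independent generators. Two distinct errors share a syndrome with probability at most $d^{-r}$. The chance that another entry of the list matches the actual error is then at most $e^{-n\eta}$. The concatenated code is a lattice code, and its rate tends to $I-2\eta$.

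The same rate is attained with normalizable codewords. For a fixed code, superpose shifted ideal codewords using an error wave function supported in a small ball, as in §V of [1]. Measuring the syndrome turns this superposition into an additional random shift inside the ball. As the ball shrinks, the distribution of the total shift converges to $p$ in total variation. The failure probability therefore converges to that of the ideal code.

We conclude that

$$
C_Q>\log_2\frac1{e\sigma^2}\qquad\text{for }\frac1{\sqrt8}<\sigma^2\le\frac1e, \tag{46}
$$

and that lattice codes achieve the excess. Fix a $d$ for which the bound (43) exceeds the bound (44) at $v=1/e$. Both bounds are continuous in $v$, so lattice codes also have positive rate for some $\sigma>1/\sqrt e$. The guaranteed gain is exponentially small in $d$, and we make no claim for its practical value.

## VIII. Concluding comments

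We have determined the quantum capacity of the Gaussian channel for $\sigma^2\le0.1777$. Throughout that range the lattice codes of Gottesman, Kitaev, and Preskill are optimal among all quantum codes. Their own best rate is given by the same formula up to $\sigma^2=1/4$, and it is larger once $\sigma^2$ passes $1/\sqrt8\approx0.3536$.

We have not located the point at which the formula first fails. It remains undecided for general codes when $v_0<\sigma^2\le1/\sqrt8$, and for lattice codes when $1/4<\sigma^2\le1/\sqrt8$.

The constant $v_0$ cannot be improved within eq. (13). If $\Psi$ is the vacuum and $\Phi$ contains one quantum with amplitudes $(z,x,y)$, the right side of eq. (13) minus the left is $\kappa$ times the form (25) at $w=0$. That form is indefinite for $v_0<v<1/2$. But the vacuum has zero coherent information, so this obstruction comes from an input that is useless for communication. An inequality that discounts such inputs might extend the converse further.
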